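# The Arakawa–Suzuki–Tsuchiya functor: exactness, simple modules and Jantzen filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa, Suzuki and Tsuchiya constructed right exact functors $F_\mu$ from category $\mathcal O$ of $\widehat{\mathfrak{sl}}_m$ to modules over the degenerate double affine Hecke algebra. We prove that, at every noncritical level, $F_\mu$ is exact if and only if $\mu$ is dominant. In particular, their conjecture on BGG resolutions holds. When the shifted level is not a nonpositive rational number, we determine the image of every simple module and show that $F_\mu$ preserves Jantzen filtrations. No integrality, regularity or integrability is assumed.

## 1. Introduction

Fix $m\ge2$, $N\ge1$ and $\ell\in\mathbb C$ with $\kappa:=\ell+m\ne0$. Let $\mathfrak g=\widehat{\mathfrak{sl}}_m=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$, with derivation. Put $\mathfrak b=\mathfrak h\oplus\mathfrak n$ and $\mathfrak b_-=\mathfrak h\oplus\mathfrak n_-$. For a subalgebra $\mathfrak a$, put $\mathfrak a'=\mathfrak a\cap[\mathfrak g,\mathfrak g]$, and let $X_{\mathfrak a}$ denote coinvariants. The weights $\lambda,\mu,\nu\in\mathfrak h^*$ always have level $\ell$.

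As in [AST], we use lowest weight modules. Let $\mathcal O$ be the category of $\mathfrak h$-diagonalizable $\mathfrak g$-modules of level $-\ell$, with finite-dimensional weight spaces and with weights bounded below by finitely many weights. Let $\Delta(\lambda)$ and $L(\lambda)$ be the Verma and simple modules of lowest weight $-\lambda$.

Put $V=\mathbb C^m$ and $E=V[z^{\pm1}]$. With $M(\mu)$ the Verma module of highest weight $\mu$, define
$$F_\mu(B)=(M(\mu)\otimes E^{\otimes N}\otimes B)_{\mathfrak g'}=(\mathbb C_\mu\otimes E^{\otimes N}\otimes B)_{\mathfrak b'}\qquad(B\in\mathcal O).$$
By [AST, Theorem 4.2.2 and Proposition 5.2.3], $F_\mu$ is a right exact functor to modules over the degenerate double affine Hecke algebra $\mathcal H$ of $\mathfrak{gl}_N$ with parameter $\kappa$. The module
$$Y(\lambda):=F_\mu(\Delta(\lambda))$$
is parabolically induced from a character if $\lambda-\mu$ is a weight of $V^{\otimes N}$ modulo $\mathbb C\delta$, and is zero otherwise. See [KN] for a detailed treatment of the construction.

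### Previous results

For the finite-dimensional analogue of $F_\mu$, Arakawa and Suzuki [AS] and Suzuki [S1] proved exactness for dominant weights, found the images of simple modules, and matched Jantzen filtrations. Those proofs use central characters of the tensor product. They do not apply here, because $E^{\otimes N}\otimes B$ is not in $\mathcal O$.

The following is known in the affine case.

* For dominant integral $\lambda,\mu$, [AST] made three conjectures. Suzuki [S3], using [SV], announced proofs of Conjectures 5.4.2 and 6.2.6, on the simplicity and the symmetric part of $F_\mu(L(\lambda))$. Conjecture 6.1.1 says that $F_\mu$ and its polynomial version preserve the exactness of the BGG resolution. It is stated in [AST] to hold for large $\kappa$.
* Varagnolo and Vasserot [VV] proved that a cyclotomic analogue is exact on standardly filtered modules.
* For integrable $B$, related homology vanishing theorems are due to Teleman [T], Feigin–Feigin [FF] and Kato–Loktev [KL]. BGG resolutions of unitary modules over rational Cherednik and cyclotomic Hecke algebras were constructed by other means in [BNS].
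* Suzuki [S2] classified the simple $\mathcal H$-modules with integral weights. Vasserot [Va] obtained a classification and multiplicity formulas geometrically for the nondegenerate algebra.

I know of no earlier proof of exactness on $\mathcal O$, or of a description of $F_\mu(L(\lambda))$ for general $\lambda$.

### New results

Call $\mu$ **dominant** if $(\mu+\rho,\alpha)\notin\mathbb Z_{<0}$ for every positive real root $\alpha$.

**Theorem A.** *The functor $F_\mu$ is exact on $\mathcal O$ if and only if $\mu$ is dominant.*

**Corollary.** *Conjecture 6.1.1 of [AST] holds. That is, for $\ell\in\mathbb Z_{\ge0}$ and highest weights $\lambda,\mu$ of integrable modules, the complex*
$$\cdots\to\bigoplus_{l(w)=2}Y(w\cdot\lambda)\to\bigoplus_{l(w)=1}Y(w\cdot\lambda)\to Y(\lambda)\to F_\mu(L(\lambda))\to0$$
*is exact, and so is the complex obtained by using $V[z]$ in place of $E$.*

This cannot be checked fibrewise over $\mathbb C[z_1^{\pm1},\dots,z_N^{\pm1}]$. For $m=N=2$ and $\lambda=\mu=0$, the resolution is a $2\times2$ matrix with determinant $z_1-z_2$, up to a unit.

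Call $\lambda$ **adapted** to $\mu$ if $Y(\lambda)\neq0$ and $(\lambda+\rho,\alpha)\le0$ for every positive real root $\alpha$ with $(\mu+\rho,\alpha)=0$. Let $\Phi(\lambda)$ be the set of positive real roots with $(\lambda+\rho,\alpha)\in\mathbb Z_{>0}$.

**Theorem B.** *Let $\kappa\notin\mathbb Q_{\le0}$ and let $\mu$ be dominant.*

1. *If $\lambda$ is adapted, then $F_\mu(L(\lambda))$ is simple and is the unique simple quotient of $Y(\lambda)$. Otherwise it is zero. Two adapted weights give isomorphic modules exactly when they agree modulo $\mathbb C\delta$.*
2. *If $\lambda$ is adapted, the Jantzen filtrations for the deformation $(\lambda+t\rho,\mu+t\rho)$ satisfy $F_\mu(\Delta(\lambda)^j)=Y(\lambda)^j$ for all $j$. Moreover,*
$$\sum_{j\ge1}\operatorname{ch}Y(\lambda)^j=\sum_{\alpha\in\Phi(\lambda)}\operatorname{ch}Y(s_\alpha\cdot\lambda).$$
3. *If $m\ge N$, every simple $\mathcal H$-module on which the polynomial generators $y_i$ act locally finitely arises in (1) for some dominant $\mu$, up to a shift $y_i\mapsto y_i+\mathrm{const}$.*

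Consequently $[Y(\lambda):F_\mu L(\nu)]=\sum_{x\in\mathbb C}[\Delta(\lambda):L(\nu+x\delta)]$ for adapted $\nu$. The proofs are algebraic and use no Kazhdan–Lusztig formula on either side.

## 2. Preliminaries

### 2.1. The algebra and its segments

Let $W$ be the group of bijections $w$ of $\mathbb Z$ with $w(i+N)=w(i)+N$. It is generated by $\pi:i\mapsto i+1$ and, when $N\geq2$, the periodic transpositions $s_i=(i\ i{+}1)$. The algebra $\mathcal H=\mathbb C[W]\otimes\mathbb C[y_1,\dots,y_N]$ has the relations
$$\pi y_i\pi^{-1}=y_{i+1},\qquad y_{i+1}s_i-s_iy_i=1,\qquad s_iy_j=y_js_i\quad(j\not\equiv i,i+1),$$
where $y_{i+N}=y_i-\kappa$.

For a module $Z$ and $\xi\in\mathbb C^N$, let $Z_\xi$ be the *generalized* weight space for the $y_i$. The character $\operatorname{ch}Z$ records the dimensions of these spaces. The element $\pi$ and the intertwiners $\varphi_i=1+s_i(y_i-y_{i+1})$ give isomorphisms
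$$Z_\xi\cong Z_{(\xi_N+\kappa,\xi_1,\dots,\xi_{N-1})},\qquad Z_\xi\cong Z_{s_i\xi}\quad\text{if }\xi_i-\xi_{i+1}\ne\pm1.\tag{1}$$

A *segment* $(a,a+1,\dots,a+n-1)$, with *start* $a$, defines a character of the degenerate affine Hecke algebra $\bar{\mathcal H}_n$ that is trivial on $S_n$. The *product* of several segments is the induced module. Its weights are the shuffles of the segments. Adjacent factors whose starts differ by a noninteger can be interchanged, by means of intertwiners.

We use two standard facts ([Z, Theorems 4.2 and 6.1], transferred by [R, Lu]; compare [S2]).

* **(Z1)** Every simple $\bar{\mathcal H}_N$-module is a quotient of a product of segments whose starts satisfy $a_i-a_j\notin\mathbb Z_{<0}$ for $i<j$.
* **(Z2)** A product of segments with a common start is simple and does not depend on their order.

### 2.2. Monomials

Let $u_1,\dots,u_m$ be the standard basis of $V$, and put $u_{a-mj}=u_az^j$. We call $j$ the *degree* of this vector. The vectors $u_p$ $(p\in\mathbb Z)$ form a basis of $E$, and $\mathfrak n$ lowers their indices. If $\varepsilon_p$ is the weight of $u_p$, the positive real roots are the $\varepsilon_p-\varepsilon_q$ with $p<q$ and $p\not\equiv q\pmod m$. Here $(p,q)$ is taken up to simultaneous translation by $m$.

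Choose numbers $c_p$ with
$$c_p-c_q=(\mu+\rho,\varepsilon_p-\varepsilon_q).$$
Then $c_{p-m}=c_p+\kappa$. The choice of additive constant only shifts all the $y_i$ by a constant.

If $\lambda-\mu\equiv\sum_{a=1}^m\beta_a\varepsilon_a\pmod{\mathbb C\delta}$ with $\beta_a\in\mathbb Z$ and $\sum\beta_a=N$, extend $\beta$ periodically and put $d_p=c_p+\beta_p$. The dot action of the reflection in $\varepsilon_p-\varepsilon_q$ exchanges $d_p$ and $d_q$, together with their translates.

If some $\beta_a<0$, then $Y(\lambda)=0$. Otherwise $Y(\lambda)$ is induced to $\mathcal H$ from the product of the segments $(c_a,\dots,d_a-1)$, $a=1,\dots,m$. Denote their concatenation by $\zeta^\lambda$. As a $W$-module, $Y(\lambda)$ is the $\mathfrak h'$-weight space of $E^{\otimes N}$ generated by the cyclic vector $u_1^{\otimes\beta_1}\otimes\cdots\otimes u_m^{\otimes\beta_m}$. Summing over $\beta$, we obtain operators $y_i^\circ$ on $E^{\otimes N}$.

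The action on $F_\mu(B)$ has the following form. The group $W$ acts on $E^{\otimes N}$, and
$$y_i=y_i^\circ\otimes1-\sum_r x_r^{(i)}\otimes x^r.\tag{2}$$
Here $x_r$ and $x^r$ are dual bases of $\mathfrak n$ and $\mathfrak n_-$, and $x_r^{(i)}$ acts on the $i$th factor. Indeed, in the operators of [AST, §4.2], the terms acting on $M(\mu)$ reduce to Cartan terms on its highest weight vector. In total $\mathfrak h'$-weight zero, the Cartan terms acting on $B$ become operators on $E^{\otimes N}$. This gives the form (2), and taking $B$ to be a Verma module identifies the first term.

Write $u_f=u_{f(1)}\otimes\cdots\otimes u_{f(N)}$, and extend $f$ to $\mathbb Z$ by $f(i+N)=f(i)+m$. We call $u_f$, or $f$, a *monomial*. Then $wu_f=u_{f\circ w^{-1}}$ and
$$y_i^\circ u_f=\zeta_i(f)u_f+\sum_{\substack{j<i\\f(j)>f(i)}}u_{f\circ(i\,j)}-\sum_{\substack{j>i\\f(j)<f(i)}}u_{f\circ(i\,j)},\tag{3}$$
where $j$ runs over $\mathbb Z$ and
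$$\zeta_i(f)=c_{f(i)}+\#\{j<i:f(j)=f(i)\}.$$
To verify (3), note that its right side satisfies the cross relations with $W$ and has the correct eigenvalues on the cyclic vectors.

The action (3) is triangular for the Bruhat order. So $\dim Y(\lambda)_\xi$ is the number of monomials in $Y(\lambda)$ with $\zeta(f)=\xi$, which is finite because $\kappa\neq0$. We call $\zeta(f)$ the weight of $f$. We call the finite set $f^{-1}(p)$ *row* $p$. Read from left to right, its elements $i$ have *contents* $\zeta_i(f)=c_p,c_p+1,\dots,d_p-1$.

Formula (3) also shows the following.

$(*)$ *Each off-diagonal term replaces two indices $p>q$ among $f(1),\dots,f(N)$ by $p-mr$ and $q+mr$, in some order, where $0\le mr<p-q$.*

### 2.3. Facts about category $\mathcal O$

We use the following results at noncritical level [KK, DGK].

* If $\nu$ is dominant, $M(\nu)$ is projective in the highest weight category $\mathcal O$.
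* If $\alpha\in\Phi(\lambda)$, then $\Delta(s_\alpha\cdot\lambda)\subsetneq\Delta(\lambda)$.
* The Jantzen filtration has $\Delta(\lambda)/\Delta(\lambda)^1=L(\lambda)$ and
$$\sum_{j\ge1}\operatorname{ch}\Delta(\lambda)^j=\sum_{\alpha\in\Phi(\lambda)}\operatorname{ch}\Delta(s_\alpha\cdot\lambda).\tag{4}$$

Adding $x\delta$ to $\nu$ changes the Casimir eigenvalue by $2x\kappa$. Hence, *for a given Casimir eigenvalue, only finitely many $\nu$ have $Y(\nu)\ne0$.*

Every $B\in\mathcal O$ has the standard resolution $P_\bullet$ with terms
$$P_j=U(\mathfrak g)\otimes_{U(\mathfrak b_-)}\bigl(\textstyle\bigwedge^j(\mathfrak g/\mathfrak b_-)\otimes B\bigr).$$
Each term has an ascending Verma filtration with finite multiplicities, and is free over $U(\mathfrak n)$. If $B$ is a lowest weight module, we replace $P_\bullet$ by its generalized Casimir eigenspace for the eigenvalue of $B$.

Write $F^D(B)=(\mathbb C_\mu\otimes D\otimes B)_{\mathfrak b'}$. If $P$ has a Verma filtration, then $F^D(P)$ is exact in $D$.

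Call a span of monomials *stable* if it is preserved by the $y_i^\circ$ and by $\mathfrak n$ acting in each factor separately. If $D$ is a quotient of two stable subspaces, then (2) defines an action of the $y_i$ on $F^D(P)$. The Verma filtration of $P$ shows that this action is locally finite, and that its weights are among the weights of the monomials of $D$.

### 2.4. Sorting

Suppose $\kappa\notin\mathbb Q_{\le0}$. Let $\Lambda\subset\mathbb C$ be a finite-dimensional $\mathbb Q$-subspace containing $1$, $\kappa$ and the $c_p$. Order $\Lambda$ through a $\mathbb Q$-linear embedding into $\mathbb R$ that fixes $1$ and makes $\kappa$ positive. Inequalities between elements of $\Lambda$ refer to this order.

Call $\mu$, or the sequence $c$, **sorted** if
$$0=c_m\le c_{m-1}\le\dots\le c_1<\kappa.$$
Sorted weights are dominant. Conversely, every dominant sequence can be sorted by the following moves:

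* interchange $c_p$ and $c_{p+1}$, and all their translates, when $c_p-c_{p+1}\notin\mathbb Z$;
* shift the index $p$;
* add a constant.

Indeed, only finitely many positive roots have $c_p<c_q$. If there is one, there is a simple one. It is nonintegral by dominance, so the first move applies, preserves dominance, and lowers their number. Once $c$ is weakly decreasing, shift a strict descent to $c_0>c_1$ and subtract $c_m$.

If the $i$th factor of a monomial is $u_az^j$, then $\zeta_i(f)=c_a+j\kappa+r$ with $0\le r<N$. For each $a$ that occurs, $r=0$ at the first such factor of smallest degree. So, for sorted $\mu$,
$$\zeta_1(f),\dots,\zeta_N(f)\ge0\iff u_f\in V[z]^{\otimes N}.\tag{5}$$

## 3. Two lemmas

### 3.1. Reflecting homology classes

Let $\mathfrak l\oplus\mathfrak u\supset\mathfrak b$ be a standard parabolic subalgebra with finite-dimensional Levi factor $\mathfrak l\supset\mathfrak h$. Let $L_{\mathfrak l}(\nu)$ be the simple $\mathfrak l$-module of lowest weight $-\nu$. A superscript $0$ denotes the part of $\mathfrak h'$-weight zero.

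Let $S$ be a finite-dimensional weight module for $\mathfrak b/\mathfrak u$ of level $\ell$, and put $Q=\operatorname{Ind}_{\mathfrak b\cap\mathfrak l}^{\mathfrak l}S$. Let $D$ be an $\mathfrak l$-locally finite weight module for $\mathfrak l\oplus\mathfrak u$ of level zero. Then
$$(S\otimes D\otimes B)_{\mathfrak b'}=(Q\otimes H_0(\mathfrak u,D\otimes B))_{\mathfrak l'}.\tag{6}$$

Suppose $Q$ is projective in the BGG category of $\mathfrak l$. By duality, $(Q\otimes-)_{\mathfrak l'}$ is exact on the lowest weight BGG category, and hence on unions of its objects. Applying (6) to $P_\bullet$ gives
$$H_i(\mathfrak n,S\otimes D\otimes B)^0=(Q\otimes H_i(\mathfrak u,D\otimes B))_{\mathfrak l'}.\tag{7}$$
If $S=\mathbb C_\nu$ with $\nu$ dominant for $\mathfrak l$, then $Q$ is the projective cover of its simple quotient. In that case (7) is nonzero exactly when $H_i(\mathfrak u,D\otimes B)$ has a subquotient $L_{\mathfrak l}(\nu+x\delta)$ for some $x$.

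The next lemma uses the localization that underlies twisting functors; see [M, AnS].

**Lemma 1.** *Fix $i,n\ge0$ and put $K(B)=H_i(\mathfrak u,E^{\otimes n}\otimes B)$. Let $\Sigma$ be the set of $\nu$ such that $L_{\mathfrak l}(\nu)$ is a subquotient of $K(B)$ for some $B\in\mathcal O$.*

(a) *An $\mathfrak l$-dominant $\nu$ lies in $\Sigma$ if and only if $H_i(\mathfrak n,\mathbb C_\nu\otimes E^{\otimes n}\otimes B)^0\neq0$ for some $B\in\mathcal O$.*

(b) *If $\nu\in\Sigma$ and $\alpha$ is a simple root of $\mathfrak l$ with $(\nu+\rho,\alpha)\notin\mathbb Z_{>0}$, then $s_\alpha\cdot\nu\in\Sigma$.*

*Proof.* Part (a) follows from (7), since $\Sigma$ is stable under adding multiples of $\delta$.

For (b), let $L=L_{\mathfrak l}(\nu)$ be a subquotient of $K(B)$. Homology commutes with direct limits, and finitely generated objects of $\mathcal O$ have finite filtrations by lowest weight modules. So we may assume that $B$ is a quotient of some $\Delta(\lambda)$.

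Let $e$ and $e_-$ be the Chevalley generators for $\alpha$ and $-\alpha$. Let $X\mapsto X_e$ be Ore localization at $e$, which is exact. The kernel and cokernel of $B\to B_e$ are locally $e$-nilpotent. Hence so are those of $K(B)\to K(B_e)$. On $\bigwedge^\bullet\mathfrak u\otimes E^{\otimes n}\otimes B_e$, the element $e$ is the sum of a bijection and a commuting locally nilpotent operator, so it is bijective. Therefore
$$K(B_e)=K(B)_e.$$

Let $\theta=\exp(\operatorname{ad}e)\exp(-\operatorname{ad}e_-)\exp(\operatorname{ad}e)$, and write $X^\theta$ for the twist of $X$. This automorphism preserves $\mathfrak l$ and $\mathfrak u$, and $E^\theta\cong E$. Thus $K(X)^\theta\cong K(X^\theta)$.

Let $B_1$ be the image of $B$ in $B_e$, and put $B_2=B_e/B_1$. By the PBW theorem, $(\Delta(\lambda)_e/\Delta(\lambda))^\theta$ has the character of $\Delta(s_\alpha\cdot\lambda)$. Hence its quotient $B_2^\theta$ lies in $\mathcal O$.

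Let $v$ be the lowest weight vector of $L$. By hypothesis no power of $e$ kills $v$, so $L\subset L_e$. The class of $e^{-1}v$ in $L_e/L$ is nonzero and is killed by $e$. For weight reasons it is also killed by $\mathfrak g_{-\gamma}$ for every positive root $\gamma\ne\alpha$ of $\mathfrak l$. After twisting by $\theta$, it is therefore a lowest weight vector of weight $-s_\alpha\cdot\nu$.

It follows that $L'=L_{\mathfrak l}(s_\alpha\cdot\nu)$ is a subquotient of $K(B_e)^\theta$, and hence of $K(B_2^\theta)$ or of $K(B_1)^\theta$. In the first case we are done. In the second case both $e$ and $e_-$ act locally nilpotently on $L'$. Then $L'$ is isomorphic to its twist by $\theta^{-1}$, which is a subquotient of $K(B_1)$. ∎

### 3.2. Weights with a gap

Assume $\kappa\notin\mathbb Q_{\le0}$. Part (a) below is a version of the existence statement in the classification of [S2].

**Lemma 2.** *Let $Z\ne0$ be an $\mathcal H$-module on which the $y_i$ act locally finitely, with weights in finitely many $W$-orbits in $\Lambda^N$.*

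(a) *Some product of nonempty segments with starts $\kappa>a_1\ge\dots\ge a_k\ge0$ has a nonzero $\bar{\mathcal H}_N$-homomorphism to $Z$.*

(b) *There are $k\ge1$, $\zeta'\in[0,\kappa)^k$ and $\zeta''\in\Lambda^{N-k}$ such that $(\zeta',\zeta''+n\kappa)$ is a weight of $Z$ for all integers $n\ge0$. Here $n\kappa$ is added to every coordinate of $\zeta''$.*

*Proof.* (a) Applying powers of $\pi^N$, we find weights with all coordinates nonnegative. Their coordinate sums lie in finitely many cosets of $\kappa\mathbb Z$, so there is a smallest sum. The weight spaces of the nonnegative weights with this sum form an $\bar{\mathcal H}_N$-submodule.

Every weight $\xi$ of this submodule has $\xi_1<\kappa$, since otherwise $\pi^{-1}$ would give a nonnegative weight with smaller sum. Apply (Z1) to a simple submodule, and interchange segments with nonintegral differences until the starts decrease. The image of the cyclic vector has first coordinate $a_1$, so $a_1<\kappa$.

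(b) Group together the segments with equal starts. By (Z2), the outer tensor product of the products of the groups is simple, so it embeds in $Z$. Hence $Z$ has a weight in which each group lists first its starts and then its other entries.

A non-start entry of one group exceeds any start of a later group by more than $1$. By (1), we can move all starts to the front. This gives a weight $(\zeta',\zeta'')$ with $\zeta'=(a_1,\dots,a_k)$ and all entries of $\zeta''$ at least $1$.

Applying $\pi^{N-k}$ gives the weight $(\zeta''+\kappa,\zeta')$. Each entry of $\zeta''+\kappa$ exceeds each entry of $\zeta'$ by more than $1$. So $(\zeta',\zeta''+\kappa)$ is a weight, by (1). Now iterate. ∎

## 4. Proof of Theorem A and the Corollary

### Necessity

Suppose $\alpha=\varepsilon_p-\varepsilon_q$ is a positive real root with $c_q-c_p\in\mathbb Z_{>0}$. Take $\lambda=\mu+N\varepsilon_q$. Then $Y(\lambda)\ne0$ and $\Delta(\lambda)\subset\Delta(s_\alpha\cdot\lambda)$. But row $q$ for $s_\alpha\cdot\lambda$ would have length $c_p-c_q<0$, so $Y(s_\alpha\cdot\lambda)=0$. Thus $F_\mu$ is not exact.

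### Sufficiency

We prove the following statement for all $N\ge0$:
$$H_i(\mathfrak n,\mathbb C_\mu\otimes E^{\otimes N}\otimes B)^0=0\quad\text{for all dominant }\mu,\ i>0,\ B\in\mathcal O.\tag{$A_N$}$$
The statement $(A_0)$ follows from the projectivity of dominant Verma modules.

First let $\kappa\in\mathbb Q_{<0}$. A dominant $\mu$ then has no integral real root, since adding a suitable large multiple of $\delta$ to one would violate dominance. So every weight of $\mathbb C_\mu\otimes E^{\otimes N}$ is dominant. The $\mathfrak b$-module $(z^{-M}V[z])^{\otimes N}$ has a descending filtration with one-dimensional quotients, which is finite on each $\mathfrak h$-weight space of the homology complex. Apply $(A_0)$ to the quotients and let $M\to\infty$.

Now let $\kappa\notin\mathbb Q_{\le0}$, and assume $(A_n)$ for all $n<N$. Fix $i>0$.

**Step 1: reductions.** By Lemma 1, with $\mathfrak l$ of semisimple rank one, the assertion for $\mu$ is equivalent to the assertion for $s_\alpha\cdot\mu$ whenever $\alpha$ is simple and nonintegral. The assertion is also invariant under rotation of the Dynkin diagram, because $u_p\mapsto u_{p+1}$ identifies $E$ with its twist as a $\mathfrak g'$-module. By §2.4, we may assume that $\mu$ is sorted. By direct limits and extensions, we may also assume that $B$ is a lowest weight module.

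The homology in question is the $\mathcal H$-module $Z=H_i(F_\mu(P_\bullet))$. Suppose $Z\ne0$, and take $k,\zeta',\zeta''$ from Lemma 2(b).

**Step 2: truncation.** Let $T_k\subset V[z]^{\otimes N}$ be spanned by the monomials with at most $k$ factors of degree zero. For $M\ge1$, let $G_M\subset T_k/T_{k-1}$ be spanned by those whose other $N-k$ factors have degree at least $M$. For such a monomial, let $\sigma$ be the sum of the indices of its degree zero factors.

Consider the operation $(*)$ on two factors of nonnegative degree.

* If both have degree zero, it only permutes them.
* If both have positive degree, the new degrees lie between the old ones.
* Suppose exactly one has degree zero, so that it has index $p$. Then either both new degrees are positive, or the unordered pair of degrees is unchanged and the new degree zero factor has index at most $p$.

Hence the $T_k$ are stable, and so are the preimages of the $G_M$ and of the terms of their finite filtrations by $\sigma$. An operation that preserves $\sigma$ preserves the multiset of degree zero factors. So
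$$\operatorname{gr}G_M=\bigoplus_bD_b$$
compatibly with all the operators, where $b=(b_1,\dots,b_m)$ counts the degree zero factors $u_1,\dots,u_m$.

Take $\mathfrak l=\mathfrak{sl}_m+\mathfrak h$ and $\mathfrak u=z\,\mathfrak{sl}_m[z]$. As a $\mathfrak b$-module, $G_M$ is a sum of $\binom Nk$ copies of $V^{\otimes k}\otimes(z^MV[z])^{\otimes(N-k)}$, where $\mathfrak u$ kills $V$. We apply (6) and (7) with
$$S=\mathbb C_\mu\otimes V^{\otimes k}.$$
The module $Q$ is projective, being the tensor product of a dominant Verma module for $\mathfrak l$ with $V^{\otimes k}$.

The Verma factors of $Q$ have highest weights $\mu+\sum b_a\varepsilon_a$. Call $b$ *good* if $c_a+b_a<\kappa+1$ for all $a$. This condition depends only on the multiset $\{c_a+b_a\}$, that is, on the central character. Let $Q^+$ be the summand of $Q$ with good central characters.

By (6), the projection onto $Q^+$ gives an idempotent $\eta$ on the complex $F^{G_M}(P_\bullet)$, compatible with varying $M$. It preserves the filtration by $\sigma$, since that filtration comes from submodules of $Q$. On the graded piece $F^{D_b}(P_\bullet)$ it is the identity when $b$ is good.

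**Step 3: for some $M$, the map**
$$\eta H_i(F^{G_{M+1}}(P_\bullet))\longrightarrow\eta H_i(F^{G_1}(P_\bullet))\tag{8}$$
**is zero.** Consider one of the $\binom Nk$ summands. Let $\mathbf z$ be the product of the variables of its $N-k$ factors of positive degree, with $\mathbf z=1$ if $k=N$. Multiplication by $\mathbf z^M$ identifies this summand of $G_1$ with the corresponding summand of $G_{M+1}$. It identifies (8) with multiplication by $\mathbf z^M$.

Only finitely many Verma factors of each $P_j$ contribute, by §2.3. So the homology is finitely generated over the polynomial ring in these $N-k$ variables. It suffices to show that its $\eta$-part vanishes after inverting $\mathbf z$. By (7), this localization is
$$\bigl(Q^+\otimes H_i(\mathfrak u,E^{\otimes(N-k)}\otimes B)\bigr)_{\mathfrak l'}.$$

Suppose it is nonzero. Then the set $\Sigma$ of Lemma 1, for $n=N-k$, contains a weight $\nu$ with a good central character. Thus
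$$(\nu+\rho,\varepsilon_a-\varepsilon_{a'})=c'_a-c'_{a'}\quad\text{with }c'_1,\dots,c'_m\in[0,\kappa+1).$$
By Lemma 1(b), we may arrange that $c'_1\ge\dots\ge c'_m$. For $r\ge1$ we have $c'_a-c'_{a'}+r\kappa>-1$. So $\nu$ is dominant for all of $\mathfrak g$. By Lemma 1(a), this contradicts $(A_{N-k})$.

**Step 4: conclusion.** Fix $M$ as in Step 3, and put $\zeta=(\zeta',\zeta''+n\kappa)$ with $n$ large. By (5), a monomial of weight $\zeta$ has no factor of negative degree. Its first $k$ factors have degree zero, because $\zeta'\in[0,\kappa)^k$. Its other factors have degree greater than $M$, because $n$ is large. By §2.3, the natural maps give isomorphisms
$$F_\mu(P_\bullet)_\zeta\cong F^{T_k}(P_\bullet)_\zeta\cong F^{G_1}(P_\bullet)_\zeta\cong F^{G_{M+1}}(P_\bullet)_\zeta.$$

Such a monomial also has good $b$: if $b_a>0$, then $c_a+b_a-1$ is an entry of $\zeta'$. Consequently, the composite
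$$F^{G_{M+1}}(P_\bullet)_\zeta\xrightarrow{\ \eta\ }\eta F^{G_{M+1}}(P_\bullet)\longrightarrow\eta F^{G_1}(P_\bullet)\xrightarrow{\ \mathrm{pr}_\zeta\ }F^{G_1}(P_\bullet)_\zeta$$
agrees with the natural isomorphism on the associated graded for $\sigma$. Since the filtration is finite, the composite is an isomorphism of complexes. By Step 3 it is zero on $H_i$. Hence $Z_\zeta=0$, contrary to Lemma 2(b).

This proves $(A_N)$ and Theorem A. ∎

### Proof of the Corollary

The first complex is the image of the BGG resolution, so it is exact by Theorem A.

An integrable highest weight $\mu$ is sorted once we normalize $c_m=0$. By (5), the complex $F^{V[z]^{\otimes N}}(P_\bullet)$ is the sum of the weight spaces of $F_\mu(P_\bullet)$ with all coordinates nonnegative. It is therefore a direct summand, and its higher homology vanishes for every $B$. So the polynomial functor $F^{V[z]^{\otimes N}}$ is exact too. ∎

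## 5. A determinant formula

From now on, $\kappa\notin\mathbb Q_{\le0}$, $\mu$ is dominant, and $Y=Y(\lambda)\ne0$.

Let $R=\mathbb C[[t]]$, and replace $\lambda,\mu$ by $\lambda+t\rho,\mu+t\rho$. This replaces $c_p$ by $c_p-pt$ and $\kappa$ by $\kappa+mt$. The constructions of §2.2 work over $R$ and give an $\mathcal H_R$-module $Y_R$. By triangularity, $Y_R=\bigoplus_\xi Y_{R,\xi}$ according to the eigenvalues modulo $t$. The projections of the monomials of weight $\xi$ form a basis of $Y_{R,\xi}$.

The deformed weights $\zeta(f;t)$ are pairwise distinct, because their linear terms determine $f$. So over $\mathbb C((t))$ there is an eigenbasis $v_f=u_f+\text{lower terms}$. The coefficient of the cyclic vector in this basis is equivariant for the inducing subalgebra. By Frobenius reciprocity it defines a form $\langle\,,\rangle$ that is contravariant for the anti-involution $w\mapsto w^{-1}$, $y_i\mapsto y_i$. The cyclic vector has norm $1$, and the $v_f$ are orthogonal.

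Put
$$J_\xi=\sum_{\alpha\in\Phi(\lambda)}\dim Y(s_\alpha\cdot\lambda)_\xi.$$
Let $n_0$ be the number of positive real roots $\varepsilon_p-\varepsilon_q$ with $c_p=c_q$ and $\beta_p>0$.

**Lemma 3.** *The Gram determinant of $t^{n_0}\langle\,,\rangle$ on $Y_{R,\xi}$ has valuation $J_\xi$.*

*Proof.* Suppose $f(i)<f(i+1)$, and put $a=\zeta_i(f;t)-\zeta_{i+1}(f;t)$. The intertwiner $\varphi_i$ gives $s_iv_f=v_{f\circ s_i}-a^{-1}v_f$. Since $W$ preserves the form, induction on the number of inversions yields
$$\langle v_f,v_f\rangle=\prod_{i<j,\ f(i)>f(j)}\Bigl(1-\bigl(\zeta_i(f;t)-\zeta_j(f;t)\bigr)^{-2}\Bigr),$$
where pairs are taken up to translation by $N$. A factor has valuation $1$ if the undeformed contents differ by $\pm1$, valuation $-2$ if they are equal, and valuation $0$ otherwise.

By unitriangularity, the Gram determinant of $\langle\,,\rangle$ is the product of these norms over the monomials of weight $\xi$. We collect the contributions of each pair of rows $p<q$, up to translation by $m$.

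Suppose $q=p+mr$. Then row $q$ is row $p$ moved to the right. If its $j'$th element precedes the $j$th element of row $p$, then $j'<j$, and the contents differ by $j-j'+r\kappa$. This is not $0$ or $\pm1$, because $\kappa\notin\mathbb Q_{\le0}$. Such pairs contribute nothing. Neither do pairs with $c_p-c_q\notin\mathbb Z$.

In the remaining case, $\alpha=\varepsilon_p-\varepsilon_q$ is a real root and $c_p-c_q\in\mathbb Z_{\ge0}$. Read the two rows together from left to right, using counters $(x,x')$ that start at $(c_p,c_q)$. An element of row $p$ has content $x$ and raises $x$ by one. An element of row $q$ does the same with $x'$. Then $h=x-x'$ traces a path with steps $\pm1$ from $c_p-c_q$ to $d_p-d_q$.

An element of row $p$ is preceded by the elements of row $q$ with contents $c_q,\dots,x'-1$. As $x\ge c_q$, its total contribution is
$$[x=x']-[x=x'-1]-[x=c_q],$$
where a bracket is $1$ if its condition holds and $0$ otherwise. The last term occurs exactly once if $c_p=c_q$ and $\beta_p>0$, and never otherwise. These terms are cancelled by the factor $t^{n_0}$. What remains is
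$$\#\{\text{steps }0\to1\}-\#\{\text{steps }{-1}\to0\}.\tag{9}$$

We now use the reflection principle. Between two consecutive zeros of $h$, we may exchange the labels $p$ and $q$, and do the same in all translates. This reflects that part of the path and preserves the weight of the monomial. A positive excursion contributes $1$ to (9), and a negative one contributes $-1$. So the excursions cancel in the sum over monomials.

The part of the path before its first zero contributes nothing. The part after its last zero contributes $1$ if $d_p>d_q$, and nothing otherwise. The total is therefore zero unless $\alpha\in\Phi(\lambda)$. In that case it is the number of monomials of weight $\xi$ whose path meets zero.

Finally, exchange the labels after the last zero. This is a weight-preserving bijection from the monomials whose path meets zero to the monomials of $Y(s_\alpha\cdot\lambda)$. It is onto because a path from $c_p-c_q\ge0$ to $d_q-d_p<0$ must meet zero. Hence, for $\alpha\in\Phi(\lambda)$,
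$$\#\{\text{monomials of }Y\text{ of weight }\xi\text{ whose path meets }0\}=\dim Y(s_\alpha\cdot\lambda)_\xi.\tag{10}$$
Summing over $\alpha$ proves the lemma. ∎

## 6. Proof of Theorem B

In the notation of §2.2, $\lambda$ is adapted exactly when all $\beta_p\geq0$ and $\beta_p\le\beta_q$ whenever $p<q$ and $c_p=c_q$.

**Lemma 4.** *To each adapted $\lambda$ one can attach a weight $\zeta$ of $Y(\lambda)$ with the following properties.*

(a) *Every nonzero vector of $Y(\lambda)_\zeta$ generates $Y(\lambda)$.*

(b) *$J_\zeta=0$.*

(c) *If $\lambda,\lambda'$ are adapted, and the weight attached to each occurs in the module of the other, then $\lambda\equiv\lambda'\pmod{\mathbb C\delta}$.*

*Proof.* Apply the moves of §2.4 to the pairs $(c_p,\beta_p)$. Interchanges are realized on the induced modules by invertible intertwiners, and index shifts by powers of $\pi$. The moves preserve adaptedness and permute the integral positive roots. So we may assume that $\mu$ is sorted. We then take $\zeta=\zeta^\lambda$.

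Divide the rows $1,\dots,m$ into consecutive groups $1,\dots,s$ with equal starts. Let $I_1,\dots,I_s$ be the intervals of $[1,N]$ that these groups occupy in $\zeta^\lambda$. Write $|\xi|$ for the sum of the coordinates of $\xi$.

Let $f$ be a monomial of some $Y(\lambda')$ with weight $\zeta^\lambda$. By (5), its degrees are nonnegative. Also, $|\zeta^\lambda|-|\zeta^{\lambda'}|$ is $\kappa$ times the total degree of $f$. Hence $|\zeta^\lambda|\ge|\zeta^{\lambda'}|$, with equality only if all degrees are zero.

In the case of equality, a row in group $g$ cannot begin in $I_1\cup\dots\cup I_{g-1}$, where all contents exceed its start. Thus
$$\text{the rows of groups }g,\dots,s\text{ lie in }I_g\cup\dots\cup I_s.\tag{11}$$

(a) Take $\lambda'=\lambda$. Counting in (11) shows that group $g$ fills exactly $I_g$. So $Y_\zeta$ lies in the outer tensor product of the products of the groups. By (Z2), this is a simple module for a parabolic subalgebra, and it contains the cyclic vector.

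(b) Let $\varepsilon_p-\varepsilon_q\in\Phi(\lambda)$. Then $d_p>d_q$, and adaptedness forces $c_p>c_q$. In a monomial of weight $\zeta$, all of row $p$ therefore precedes row $q$. The path rises from $c_p-c_q>0$ and then falls to $d_p-d_q>0$, so it never meets zero. Now use (10).

(c) The hypothesis gives $|\zeta^\lambda|=|\zeta^{\lambda'}|$. Applying (11) in both directions shows that each group has the same size for $\lambda$ and $\lambda'$, and then that it has the same multiset of contents. For segments with a common start, this multiset determines the lengths up to order. Adaptedness fixes their order. ∎

### The form on $Y_R$

Let $\lambda$ be adapted, and let $\zeta$ be as in Lemma 4. By Lemma 4(a) and Nakayama's lemma on each weight space, $Y_{R,\zeta}$ generates $Y_R$.

Choose $n$ so that $(\,,)=t^n\langle\,,\rangle$ is $R$-valued on $Y_{R,\zeta}$ and nonzero there modulo $t$. Contravariance and the orthogonality of the weight spaces make it $R$-valued on all of $Y_R$. Its radical modulo $t$ is a proper submodule of $Y$, so it meets $Y_\zeta$ trivially. Thus its determinant on $Y_{R,\zeta}$ is a unit. Lemmas 3 and 4(b) now give $n=n_0$.

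The Jantzen filtration of $Y$ is defined by
$$Y^j=\text{the image in }Y\text{ of }\{v\in Y_R:(v,Y_R)\subset t^jR\}.$$
By Lemma 3 and the theory of elementary divisors,
$$\sum_{j\ge1}\dim Y^j_\xi=J_\xi.\tag{12}$$

A proper submodule of $Y$ has zero $\zeta$-weight space. It is therefore orthogonal to $Y_\zeta$, and hence to $Y$. So $Y^1$ is the unique maximal submodule of $Y$.

### Proof of (2)

Write $\Delta=\Delta(\lambda)$ and $F=F_\mu$. For a subquotient $B$ of $\Delta$, Theorem A gives
$$\dim F(B)_\xi=\sum_\nu[B:L(\nu)]\dim F(L(\nu))_\xi.$$
Infinite length causes no difficulty. Only finitely many $\nu$ with this Casimir eigenvalue have $Y(\nu)\ne0$. A subquotient containing none of these $L(\nu)$ is a union of modules filtered by quotients of Verma modules killed by $F$, so it is killed by $F$.

Thus (4) implies
$$\sum_{j\ge1}\dim F(\Delta^j)_\xi=J_\xi.\tag{13}$$
In particular, $F(\Delta^j)_\zeta=0$ for $j\ge1$, by Lemma 4(b).

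Let $\Delta_R$ be the deformed Verma module. Let $\Delta_R^j$ be the submodule whose Shapovalov pairing with $\Delta_R$ lies in $t^jR$. Let $U^j\subset Y_R$ be the image of the map obtained by applying the deformed functor to $\Delta^j_R\subset\Delta_R$. It is an $\mathcal H_R$-submodule, and its image in $Y$ is $F(\Delta^j)$.

The exact sequence
$$\Delta_R^{j-1}\xrightarrow{\ t\ }\Delta_R^j\to\Delta^j\to0$$
shows that $U^j/tU^{j-1}$ is a quotient of $F(\Delta^j)$. Taking $\zeta$-parts, we obtain $U^j_\zeta=t^jY_{R,\zeta}$ by induction. Hence $(U^j,Y_{R,\zeta})\subset t^jR$. Since $U^j$ is a submodule and $Y_{R,\zeta}$ generates $Y_R$, it follows that $(U^j,Y_R)\subset t^jR$. Therefore
$$F(\Delta^j)\subset Y^j.$$
By (12) and (13), all these inclusions are equalities. The sum formula is (12).

### Proof of (1)

If $\lambda$ is adapted, then $F(L(\lambda))=Y/F(\Delta^1)=Y/Y^1$ is the unique simple quotient of $Y$. It contains the weight $\zeta$. So Lemma 4(c) shows that it determines $\lambda$ modulo $\mathbb C\delta$. Conversely, adding a multiple of $\delta$ does not change $F(L(\lambda))$.

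Suppose $\lambda$ is not adapted. If $Y(\lambda)=0$, there is nothing to prove. Otherwise there is a root $\alpha=\varepsilon_p-\varepsilon_q\in\Phi(\lambda)$ with $c_p=c_q$. Every path for this root starts at zero. By (10), $Y(s_\alpha\cdot\lambda)$ and $Y(\lambda)$ have the same character. By exactness, $F$ kills $\Delta(\lambda)/\Delta(s_\alpha\cdot\lambda)$, and hence it kills $L(\lambda)$.

### Proof of (3)

The weights of such a simple module $Z$ lie in one $W$-orbit. Choose $\Lambda$ to contain their coordinates. By Lemma 2(a), $Z$ is a quotient of the module induced from $k\le N\le m$ segments with starts $\kappa>a_1\ge\dots\ge a_k\ge0$.

Add $m-k$ empty segments with start $a_1$. Using (Z2), order the segments with equal starts by increasing length. Up to a common shift, these data define a sorted $\mu$ and an adapted $\lambda$. By (1), $Z\cong F_\mu(L(\lambda))$ up to this shift. ∎
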